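# Analysis of the $B\to K_0^*(1430),\,a_0(1450)$ form-factors with finite energy QCD sum rules free of $\lambda_B$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive sum rules for the $B\to K_0^*(1430),a_0(1450)$ form-factors that contain no $B$-meson distribution amplitude. A dispersion relation at fixed light-front momentum relates the form-factors to local operators. We calculate the one-loop coefficients of the operators of dimensions three and four, without expanding in the recoil energy or the $b$-quark mass. At $q^2\simeq10.4\,\mathrm{GeV}^2$ we obtain $f_+^{Ba_0}=0.72\pm0.11$ and $f_+^{BK_0^*}=0.75\pm0.11$. The $B$-meson input and the truncation account for 6%. We also obtain a lower bound on the semi-leptonic rate into scalar states that needs no resonance model.

## 1 Introduction

The mesons $K_0^*(1430)$ and $a_0(1450)$ are usually assigned to the lowest ${}^3P_0$ nonet. Their production in semi-leptonic $B$-decays tests this assignment and forms an $S$-wave background to other channels.

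Wang and Li [1] calculated the $B\to S$ form-factors at tree level with the $B$-meson light-cone sum rules of Ref. [2]. They found $f_+^{BK_0^*}(0)=0.42^{+0.25}_{-0.13}$ and $f_+^{Ba_0}(0)=0.45^{+0.25}_{-0.13}$. The errors are dominated by the inverse moment $\lambda_B$ of the distribution amplitude $\phi_+$.

Later works added higher twists and the $K\pi$ line shape [3,4]. Han et al. [5] obtained the one-loop correction at leading power. Sum rules with scalar-meson distribution amplitudes have also reached one loop [6]. All these calculations need a model of a distribution amplitude, and they apply at large recoil.

In this article we remove the distribution amplitude. The continuum threshold in the scalar channel is large, $s_0\gtrsim4\,\mathrm{GeV}^2$. At moderate recoil the duality interval therefore contains almost the whole spectator distribution, and its integral can be calculated with a local expansion.

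Three earlier results are closest to this idea:

- Cut-off moments of $\phi_+$ have a local expansion [7].
- The $B\to\gamma^*$ amplitude with a hard photon is proportional to $f_B$, and its leading coefficient is known at one loop [8].
- Euclidean correlators, including pseudoscalar ones, lose their sensitivity to $\phi_+$ at large virtuality [9].

To our knowledge, the local expansion has not been used to determine $B\to S$ form-factors, and the coefficients in Eqs. (16) and (17) are new. The method determines the resonance form-factors near $q^2=10\,\mathrm{GeV}^2$. At $q^2=0$ it gives only bounds.

Section 2 contains the derivation, Section 3 the numerical results, and Section 4 the conclusion.

## 2 The $B\to K_0^*(1430),a_0(1450)$ form-factors with finite energy QCD sum rules

With $q=P-p$, the form-factors are defined by

$$
\begin{aligned}
\langle S(p)|\bar s\gamma_\mu\gamma_5b|B(P)\rangle&=-i\,[\,2f_+p_\mu+(f_++f_-)q_\mu\,],\\
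\langle S(p)|\bar s\sigma_{\mu\nu}\gamma_5b|B(P)\rangle&=\frac{2f_T}{m_B+m_S}(q_\mu p_\nu-p_\mu q_\nu),
\end{aligned}\tag{1}
$$

and $f_0=f_++q^2f_-/(m_B^2-m_S^2)$. In the notation of Ref. [1], $f_+=A_1$, $f_0=A_0$ and $f_T=T_5=2T$. We treat the $K_0^*$; the $a_0$ follows by setting $m_s=0$.

Let $J=\bar us$, $g_S=\langle0|J|S\rangle=m_S\bar f_S$ and $s=p^2$. We study the correlation functions

$$
\begin{aligned}
i\!\int\! d^4y\,e^{ipy}\langle0|T\{J(y)\,\bar s\gamma_\mu\gamma_5b(0)\}|B\rangle&=\frac{if_Bm_B^2}{m_b\,s}\,(F_+p_\mu+F_vq_\mu),\\
i\!\int\! d^4y\,e^{ipy}\langle0|T\{J(y)\,\bar s\sigma_{\mu\nu}\gamma_5b(0)\}|B\rangle&=-\frac{f_B}{s}\,F_T\,(q_\mu p_\nu-p_\mu q_\nu),
\end{aligned}\tag{2}
$$

where $m_b$ is the pole mass. In the rest frame $P=m_Bv$, put $p_\pm=p^0\pm p^3$ and $p_\perp=0$. Define

$$
x=\frac{p_+}{m_B},\qquad z=\frac{p_-}{p_+}=\frac{s}{p_+^2},\qquad q^2=(m_B-p_+)(m_B-p_-).
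$$

We hold $p_+\le m_B$ fixed and insert intermediate states in the two light-front orderings. The direct ordering is singular at $s=m_X^2$, where $X$ is any $0^+$ state. The crossed ordering is singular only for $q^2\ge m_B^2$, which means $z\le-1/(1-x)$. Thus the only singularities in $|z|<1$ come from the scalar states.

For a polynomial $w(z)$ and $z_0=s_0/p_+^2\le1$, Cauchy's theorem gives

$$
\begin{gathered}
\sum_Xw\,g_Xf_+^X=\frac{f_Bm_B^2}{2m_b}\,\mathcal S_+,\qquad
\sum_Xw\,g_X(f_+^X+f_-^X)=\frac{f_Bm_B^2}{m_b}\,\mathcal S_v,\\
\sum_Xw\,\frac{2g_Xf_T^X}{m_B+m_X}=f_B\,\mathcal S_T,\qquad
\mathcal S_i=\langle wF_i\rangle\equiv\oint_{|z|=z_0}\frac{dz}{2\pi iz}\,w\,F_i .
\end{gathered}\tag{3}
$$

The sums run over $m_X^2<s_0$, with $w$ and $q^2$ evaluated at $s=m_X^2$.

On the contour, the expansion parameters for a spectator of momentum $k$ are $k_+/p_+$ and $k_-/p_-$. For $p_+=3\,\mathrm{GeV}$ and $s_0=4.4\,\mathrm{GeV}^2$ one has $|p_-|\simeq1.5\,\mathrm{GeV}$, so a local expansion applies. Using it on the whole circle is the usual duality assumption of finite energy sum rules.

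In the rest of this section we set $m_B=1$ and write

$$
E=v\cdot p,\qquad \hat a=a_\mu\gamma^\mu,\qquad \Lambda=\frac{m_B^2-m_b^2}{2m_B},\qquad a=\frac{\alpha_sC_F}{4\pi}.
$$

We anticommute $\gamma_5$ to the left and absorb it into $\bar u$. This reverses the sign of $m_s$ and leaves the weak vertices $\Gamma=\gamma_\mu$ and $\frac12[\gamma_\mu,\gamma_\nu]$.

At tree level let $k_\mu=i\overleftarrow D_\mu$, so that $\bar u\hat k=0$. The propagator expands as

$$
\bar u\frac1{\hat p-\hat k}=\frac{\bar u}{s}\left\{\hat p\left[1+\frac{2pk}{s}+\frac{(2pk)^2}{s^2}\right]-\frac2s\,p^\mu\gamma^\nu[k_\mu,k_\nu]+\dots\right\}.\tag{4}
$$

The matrix element of $\bar u\,\mathcal O\,\Gamma'b$ is proportional to $\frac14\mathrm{Tr}[\Gamma'(1+\hat v)\mathcal O]$, with the replacements [10]

$$
\begin{aligned}
k_\mu&\to\tfrac13\Lambda(4v_\mu-\gamma_\mu),\\
k_\mu k_\nu&\to\beta_+v_\mu v_\nu+b_2g_{\mu\nu}+b_3(v_\mu\gamma_\nu+v_\nu\gamma_\mu)+\tfrac12b_4[\gamma_\mu,\gamma_\nu]+b_5(v_\mu\gamma_\nu-v_\nu\gamma_\mu).
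\end{aligned}\tag{5}
$$

The constants are

$$
\begin{gathered}
\beta_+=2\Lambda^2+\tfrac23\lambda_E^2+\tfrac13\lambda_H^2,\qquad \beta_-=\tfrac23\Lambda^2+\tfrac13\lambda_H^2,\\
b_3=\tfrac14(\beta_--\beta_+),\quad b_4=-\tfrac16\lambda_H^2,\quad b_5=\tfrac16(\lambda_H^2-\lambda_E^2),\quad b_2=b_3+3b_4+b_5 .
\end{gathered}
$$

At finite $m_b$, the equations $\bar u\hat k=0$ and $\langle\bar u\,\mathcal O\,\Gamma'(\hat P-\hat k-m_b)b\rangle=0$ give

$$
\langle\bar ub\rangle=\frac{\langle\bar u\hat vb\rangle}{m_b},\qquad
\langle\bar uk_\mu b\rangle=\Lambda v_\mu\langle\bar ub\rangle,\qquad
\langle\bar u\,(vk)\hat vb\rangle=(\Lambda-\lambda_E^2)\langle\bar u\hat vb\rangle .
$$

The static limit is used only for the dimension-five terms and the $m_s$ terms. Taking the traces, we find

$$
\begin{aligned}
U&=1+\frac{8\Lambda E}{3s}+\frac{4\beta_+E^2}{s^2}+\frac{\beta_--\beta_++\frac23m_s\Lambda+m_s^2}{s},\\
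F_v^{(0)}&=-\frac{2\Lambda}3-m_s-\frac{4E}{s}\Big(\beta_-+\frac23m_s\Lambda\Big),\\
F_+^{(0)}&=U+F_v^{(0)},\qquad F_T^{(0)}=U-\frac{8E\lambda_E^2}{3s}.
\end{aligned}\tag{6}
$$

We now calculate the one-loop terms in

$$
F_i=F_i^{(0)}+a\,(X_i+\Lambda Y_i).\tag{7}
$$

We match on a pair of on-shell quarks $b(v-k)$ and $\bar u(k)$, with $k=\Lambda K$, $K^2=0$ and $vK=1$. The integrands are expanded in $\Lambda$ before integration in $d=4-2\epsilon$ dimensions, so the effective-theory diagrams are scaleless. The $d$-dimensional form of Eq. (5) is implemented by the averages

$$
\overline{K^\mu}=v^\mu,\qquad \overline{K^\mu K^\nu}=\frac{d\,v^\mu v^\nu-g^{\mu\nu}}{d-1}.
$$

Insertions of the $1/m_b$ Lagrangian rescale all dimension-three matrix elements equally. They cancel when the result is normalized to $f_B$.

The tree amplitude is $\frac14\mathrm{Tr}[\Gamma(\hat v+m_b)\hat K\hat p]/(s-2pk)$. Put $r=l+p$, $D_0=l^2$, $D_1=r^2$ and $D_2=l^2+2lv$. In Feynman gauge the weak-vertex and box diagrams add

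$$
a\int_l\frac{\frac14\mathrm{Tr}\Big\{\Gamma(\hat l+\hat v+m_b)\gamma_\alpha(\hat v+m_b)\hat K\Big[\dfrac{\hat p\gamma^\alpha}{s-2pk}+\dfrac{\gamma^\alpha\hat l}{D_0}\Big]\hat r\Big\}}{(D_0+2lk)\,D_1\,(D_2+2\Lambda)},\tag{8}
$$

where $\int_l=(\mu^2e^{\gamma_E})^\epsilon\int d^dl/(i\pi^{d/2})$. Contracting $\gamma_\alpha$ gives the following numerators, to be traced with $\Gamma/4$:

$$
\begin{aligned}
N^{\rm ver}_A&=\{m_b^2[4pK+(d-4)\hat K\hat p]-(\hat l+\hat v)[2\hat p\hat K\hat v+(d-4)\hat v\hat K\hat p]\}\,\hat r,\\
N^{\rm box}_A&=\{(\hat l+\hat v)[4vK+(d-4)\hat v\hat K]-(d-2)m_b^2\hat K\}\,\hat l\hat r,\\
N^{\rm ver}_T&=m_b\{4(pK)(\hat l+\hat v)+(d-4)\hat l\hat K\hat p-2\hat p\hat K\hat v\}\,\hat r,\\
N^{\rm box}_T&=m_b\{4vK-2\hat v\hat K-(d-2)\hat l\hat K\}\,\hat l\hat r .
\end{aligned}\tag{9}
$$

Here $m_b^2=1-2\Lambda$. Expanding the denominators and averaging amounts to the replacement

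$$
N(K)\to N(v)+2\Lambda\left[-\frac{N(v)}{D_2}+\frac{d\,(v\eta)N(v)-N(\eta)}{d-1}\right],\tag{10}
$$

with $\eta=p/s-l/D_0$ for the vertex and $\eta=-l/D_0$ for the box.

Next we use $2lv=D_2-D_0$ and $2lp=D_1-D_0-s$. This reduces everything to

$$
\int_l\frac{(1,\ l^\mu)}{D_0^nD_1^{n'}D_2^{n''}}=\big(I,\ I^pp^\mu+I^vv^\mu\big)_{nn'n''}.
$$

We use the abbreviations

$$
\begin{gathered}
\kappa=1-q^2=2E-s,\quad j=\frac{\ln\kappa}{q^2},\quad \ell=\kappa j,\quad e=\frac{1+\ell}{q^2},\quad h=e-\ell,\\
L=\ln\frac{\mu^2}{-s},\quad \tau=\ln\frac{\kappa^2}{-s},\quad \Delta=\frac1\epsilon+\ln\mu^2,\quad \Delta_p=\frac1\epsilon+L,\quad \Theta=\frac{\Delta_p+\tau}2 .
\end{gathered}
$$

The one- and two-point integrals are

$$
\begin{gathered}
I_{110}=\Delta_p+2,\quad I_{210}=-\Delta_p/s,\quad I_{310}=-1/s^2,\quad I_{011}=\Delta+2+\ell,\quad I_{012}=j,\\
I_{001}=\Delta+1,\quad I_{101}=\Delta+2,\quad I_{102}=\Delta/2,\quad I_{201}=1-\Delta/2 .
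\end{gathered}
$$

For the triangles, the Feynman parameters $\rho t$ and $\rho(1-t)$ give the denominator $\rho(\rho Q-ts)$, with $Q=(tx+1-t)(txz+1-t)$. Write $(I,I^p,I^v)_{111}=(C,C_1,C_2)$ and $\Sigma=C_1+C_2$. Then

$$
C=-\int_0^1\frac{dt}{Q}\ln\frac{Q-ts}{-ts}
=-\frac{\frac12\zeta^2+\frac{\pi^2}2+\mathrm{Li}_2(\xi)-2\mathrm{Li}_2(\xi z)+\mathrm{Li}_2(\xi z^2)}{x(1-z)},\tag{11}
$$

where $\zeta=\ln(-z)$ and $\xi=(1-x)/(1-xz)$. The remaining triangles are fixed by

$$
\begin{gathered}
2EC_1+2C_2=-\ln(-s)-\ell,\qquad 2sC_1+2EC_2=-\ell-sC,\\
(I,I^p,I^v)_{211}=\Big(\frac1s+\frac{\kappa\Theta}{s^2},\ \frac\Sigma s,\ -\frac{\Delta_p+sC+2E\Sigma}{2s}\Big),\\
(I,I^p,I^v)_{112}=\Big(\frac\Theta s,\ H,\ -C_1\Big),\qquad 2EH=C-j+2C_1,\\
(I^p,I^v)_{212}=\Big(-\frac{\Theta+1}{s^2},\ \frac{s+2E+2\kappa\Theta}{2s^2}\Big).
\end{gathered}\tag{12}
$$

As an intermediate result we give $s$ times the box diagram. The three entries are the coefficients of $p_\mu$, of $v_\mu$, and of $m_b(p_\mu v_\nu-p_\nu v_\mu)$. At order $\Lambda^0$ they are

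$$
-\Delta_p+3sC+4sC_1-2E\Sigma,\qquad 2s(C+C_1+3C_2),\qquad -\Delta_p+sC+2(s-E)\Sigma .\tag{13}
$$

At order $\Lambda$ they are

$$
\begin{aligned}
&\tfrac{10}3-\tfrac{44E}{9s}-\big(8+\tfrac{16\kappa}{3s}\big)\Theta+\tfrac43\Delta_p+\tfrac43sC+4sC_1-8sH-\tfrac43(4E+1)\Sigma,\\
&\tfrac{32}9+\tfrac43\Delta_p+6sC+\tfrac{40}3sC_1+\tfrac{28}3sC_2+\tfrac43E\Sigma,\\
&\tfrac43-\tfrac{44E}{9s}-\big(4+\tfrac{16\kappa}{3s}\big)\Theta-\tfrac23\Delta_p+\tfrac23sC+4sC_1-4sH+\tfrac43(2s-3E-1)\Sigma .
\end{aligned}\tag{14}
$$

The scalar-vertex and self-energy diagrams involve only massless two-point integrals. They multiply the tree amplitude by, respectively,

$$
a\Big[4\Delta_p+2+\frac{2pk}s(\Delta_p+3)\Big]\qquad\text{and}\qquad -a\Big[\Delta_p+1+\frac{2pk}s\Big].\tag{15}
$$

Finally, we divide by the matrix element of $\bar u\hat vb$, which defines $f_B$. Its loop correction is the box term of Eq. (8) with $\Gamma=\hat v$ and $\hat r/D_1\to1$. The matrix element is $m_b(1-4a\Lambda)$ times the $b$-quark wave-function factor, and that factor cancels in the ratio. The $\overline{\rm MS}$ counterterms are $-3a/\epsilon$ for $J$ and $+a/\epsilon$ for the tensor current. Both multiply the $d$-dimensional tree amplitude.

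All poles cancel. Let $\nu$ be the renormalization scale of the tensor current and $L_\nu=\ln\nu^2$. The results are

$$
\begin{aligned}
X_+&=3L+1+4(E+s)C+6s\Sigma,\\
X_v&=h-1+6sC_2,\\
X_T&=3L-L_\nu+1-2\ell+4EC+2sC_2,
\end{aligned}\tag{16}
$$

$$
\begin{aligned}
Y_+={}&\frac{8E}{3s}\Big(3L-3\tau+\frac72+4EC\Big)-2L+\frac43\tau+8+\frac43\ell+\frac{16}3j\\
&+\frac83(2s-E-2)C+\frac43(11s-2E-4)C_1+\frac{20}3sC_2,\\
Y_v={}&\frac{8E}{3s}(h-1)-2L+\frac23-4e-\frac83\ell+\frac83(s-E)C+\frac83(2E+3s)C_1+\frac{20}3sC_2,\\
Y_T={}&\frac{8E}{3s}\Big(3L-L_\nu-3\tau+\frac72-2\ell+4EC\Big)+\frac43\tau+4+\frac{16}3j\\
&-\frac{16}3C+\frac43(3s+2E-4)C_1+\frac83sC_2 .
\end{aligned}\tag{17}
$$

We have checked these expressions analytically in four ways.

1. **Scale dependence.** The $\mu$-dependence is $3aL$ times the tree term through order $\Lambda$. This matches the running of $g_S$.

2. **Ward identity.** We evaluated Eq. (8) with $\Gamma=1$ to obtain the amplitude $F_P$ of the current $m_b\bar s\gamma_5b$. The identity
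$$
(E-s)(F_+-F_v)+(1-E)F_v=F_P-s\Big[1+a\Big(3\ln\frac{\mu^2}{m_b^2}+4\Big)\Big]
$$
holds at orders $a$ and $a\Lambda$, for all $E$ and $s$.

3. **Short distances.** For $|p|\gg m_b$, the coefficient of $a\ln(-s)$ in $F_T$ is
$$
-2F_T^{(0)}-\frac83\,\frac{2E}{s}\Big(\frac{4\Lambda}3-\frac12\Big)
$$
through order $\Lambda$. The first term follows from the anomalous dimensions of the currents. The second is the known evolution of the first Gegenbauer moment.

4. **Large recoil.** For $z\to0$, Eq. (16) equals the product of the hard and jet functions of Ref. [5] with the local limit of $\phi_+$ [7]. It also reproduces the vertex corrections to the form-factor ratios of Ref. [11]. The $1/z$ terms of Eq. (17) agree with the same product, after the following conversion.

Ref. [7] assigns the value $4\Lambda/3$ to the dimension-four light-cone operator $O_n$, relative to the dimension-three operator. In $d$ dimensions the bare values are $d\Lambda/(d-1)$ for $O_n$ and $\Lambda$ for its partner $O_v$, which contains $v\cdot D$. These ratios evolve as $dO_n/d\ln\mu=a(4O_v-3O_n)$. The renormalized value is therefore

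$$
\frac{4\Lambda}3+\frac{a\Lambda}{2\epsilon}\Big(\frac{3d}{d-1}-4\Big)=\frac{4\Lambda}3\Big(1+\frac a4\Big),
$$

and with this value the agreement is exact.

It remains to perform the contour integrals. Expand $wF=\sum_kz^k(\alpha_k+\alpha_k'\zeta+\alpha_k''\zeta^2)$. Integrating term by term gives

$$
\langle wF\rangle=\alpha_0+\alpha_0'\ln z_0+\alpha_0''\Big(\ln^2z_0-\frac{\pi^2}3\Big)+\mathcal I\,[w\,\mathcal DF].\tag{18}
$$

Here $\mathcal D=-\mathrm{Im}/\pi$ on the upper side of the cut. The map $\mathcal I$ takes $z^k\to z_0^k/k$ and $z^k\ln z\to z_0^k(\ln z_0-1/k)/k$ for $k\ne0$, and drops the terms with $k=0$.

The discontinuities follow from $\mathcal DL=\mathcal D\tau=-1$ and $\mathcal D(xC,\,xC_1,\,C_2)=(c,c_1,c_2)$, where

$$
c=\frac{-\ln z}{1-z},\qquad c_1=\frac{2zc-1-z}{(1-z)^2},\qquad c_2=\frac{z[2-(1+z)c]}{(1-z)^2}.\tag{19}
$$

The terms with $k\le0$ follow from Eq. (11). Put $L_0=\ln(\mu^2/p_+^2)$ and $\Phi=\frac12\zeta^2+\frac{\pi^2}2+\mathrm{Li}_2(1-x)$. For $F_+$, up to terms that vanish as $z\to0$,

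$$
\begin{aligned}
X_+&=3L_0-3\zeta+1-2\Phi,\\
xY_+&=\frac4{3z}\Big(3L_0+\frac72-2\Phi\Big)+(4-2x)L_0+2+\frac{32}3x+\frac83x\ln x\\
&\quad+\Big(2x+\frac{16}3\Big)\zeta+\frac43(x-2)\Phi .
\end{aligned}\tag{20}
$$

The other two amplitudes are expanded in the same way.

We use two weights. For $w=1$, put $t_0=-\ln z_0$, $y=z_0/(1-z_0)$ and $A=\mathrm{Li}_2(z_0)-t_0\ln(1-z_0)$. All the required sums are

$$
\begin{gathered}
\mathcal I[c]=\mathcal I[zc]=A,\qquad \mathcal I[c/z]=A+\frac{1-t_0}{z_0},\qquad \mathcal I[zc_1]=t_0y^2-y,\\
\mathcal I[c_1]=t_0y^2-y+2t_0y,\qquad \mathcal I[zc_2]=y-A-t_0y(y-1).
\end{gathered}\tag{21}
$$

The second weight is $w_4=(1-z)^4$ with $z_0=1$. It needs no continuum threshold and vanishes where the contour meets the cut. With $\mathcal K=3L_0-\frac23\pi^2-2\mathrm{Li}_2(1-x)$,

$$
\begin{aligned}
\langle w_4X_+\rangle&=\mathcal K+\frac{257}{72}+\frac54x-\frac18x^2,\\
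\langle w_4\,xY_+\rangle&=-\Big(4+\frac23x\Big)\mathcal K-\frac{39}2+\frac{301}{36}x+\frac83x\ln x+\frac{20}{27}x^2-\frac5{36}x^3 .
\end{aligned}\tag{22}
$$

Equations (3), (6) and (16)–(22) are the new sum rules.

The weight $w_4$ is also the phase-space factor for massless leptons. Restoring dimensions and using $|\partial q^2/\partial p_+|=m_B(1-z)$, we have

$$
\frac{d\Gamma(\bar B^0\to X_{0^+}l\bar\nu)}{dp_+}=\frac{G_F^2|V_{ub}|^2m_Bp_+^3}{192\pi^3}\sum_Xw_4\,|f_+^X|^2 .
$$

The two-point function of $J$ gives $\sum_Xw_4|g_X|^2=p_+^4R/(80\pi^2)$. Here $R$ is the average, with the weight $30z(1-z)^4$, of the known series [12]

$$
\begin{aligned}
1&+\frac{\alpha_s}{\pi}(5.67+2\mathcal L)+\frac{\alpha_s^2}{\pi^2}(31.9+31.7\mathcal L+4.25\mathcal L^2)\\
&+\frac{\alpha_s^3}{\pi^3}(89+298\mathcal L+115\mathcal L^2+9.2\mathcal L^3),
\end{aligned}
$$

with $\mathcal L=\ln(\mu^2/s)$. We apply the Cauchy–Schwarz inequality

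$$
\Big|\sum_X w_4\,g_Xf_+^X\Big|^2\le\sum_X w_4|g_X|^2\ \sum_X w_4|f_+^X|^2
$$

to Eq. (3), and obtain

$$
\frac{d\Gamma(\bar B^0\to X_{0^+}l\bar\nu)}{dp_+}\ \ge\ \frac{5\,G_F^2|V_{ub}|^2f_B^2m_B^5}{48\pi\,m_b^2\,p_+}\;\frac{\mathcal S_+^2}{R}.\tag{23}
$$

This bound contains no resonance parameter, continuum threshold or distribution amplitude.

## 3 Numerical results and discussions

All numbers below are direct evaluations of the formulas above. The inputs are:

- $m_B=5.28\,\mathrm{GeV}$, $f_B=0.190\,\mathrm{GeV}$ and $m_b=\nu=(4.78\pm0.06)\,\mathrm{GeV}$ [13], so that $\Lambda=0.476\,\mathrm{GeV}$.
- $\lambda_E^2=0.03\,\mathrm{GeV}^2$ and $\lambda_H^2=0.06\,\mathrm{GeV}^2$ [14].
- $\mu=2.1\,\mathrm{GeV}$, with $\alpha_s=0.29$ and $m_s=0.092\,\mathrm{GeV}$.
- $\bar f_{a_0}=(0.57\pm0.06)\,\mathrm{GeV}$ and $\bar f_{K_0^*}=(0.55\pm0.06)\,\mathrm{GeV}$ at that scale [15].
- $m_{a_0}=1.470\,\mathrm{GeV}$ and $m_{K_0^*}=1.435\,\mathrm{GeV}$, with $s_0=4.4$ and $4.0\,\mathrm{GeV}^2$ respectively, as in Ref. [1].

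We multiply the dimension-five terms and the $m_s$ terms by $1+a\langle wX_+\rangle$, which restores their $\mu$-dependence. Table 1 lists the contour integrals.

| Meson, $w$, $p_+$ | $i$ | $\langle wF_i^{(0)}\rangle$ | $\langle wX_i\rangle$ | $\langle w\,xY_i\rangle$ | $\mathcal S_i$ |
|---|---|---|---|---|---|
| $a_0$, $1$, 3 GeV | $+$ | 1.185 | −1.64 | −7.60 | 1.095 |
| | $v$ | −0.082 | 0.22 | 3.38 | −0.057 |
| | $T$ | 1.264 | −1.23 | −7.66 | 1.186 |
| $K_0^*$, $1$, 3 GeV | $+$ | 1.164 | −1.82 | −8.72 | 1.064 |
| | $v$ | −0.103 | 0.23 | 3.53 | −0.076 |
| | $T$ | 1.264 | −1.34 | −8.69 | 1.177 |
| $a_0$, $w_4$, 3 GeV | $+$ | 0.458 | −5.46 | 27.1 | 0.397 |
| $K_0^*$, $w_4$, 3 GeV | $+$ | 0.435 | −5.46 | 27.1 | 0.377 |
| $a_0$, $w_4$, $m_B$ | $+$ | 0.644 | −7.42 | 46.0 | 0.529 |
| $K_0^*$, $w_4$, $m_B$ | $+$ | 0.628 | −7.42 | 46.0 | 0.516 |

*Table 1: The contour integrals. The last two terms of Eq. (7) contribute $a\langle wX_i\rangle+a(\Lambda/p_+)\langle w\,xY_i\rangle$.*

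To extract the resonance form-factors we saturate Eq. (3) with one pole, as in Refs. [1,5]. We choose $p_+=3\,\mathrm{GeV}$, where the first moment supports this assumption. There the ratio $p_+^2\langle zF_+\rangle/\langle F_+\rangle$ gives masses of $1.51\,\mathrm{GeV}$ for the $a_0$ and $1.52\,\mathrm{GeV}$ for the $K_0^*$. These are within 3% and 6% of the input masses.

For $w=1$ in the $a_0$ channel, the tree terms of dimensions three, four and five are $1$, $0.152$ and $0.033$. The one-loop correction is $-0.09$.

The exact kinematic dependence of that correction matters. Keeping only the leading power, as in Ref. [5], would give $\langle X_+\rangle=-7.07$ instead of $-1.64$. That would lower $f_+$ by 15%.

For the products $g_Sf_+$ the two weights give

$$
\begin{array}{lcc}
 & w=1 & w=w_4\\
a_0(1450) & 0.607\ \mathrm{GeV}^2 & 0.659\ \mathrm{GeV}^2\\
K_0^*(1430) & 0.590\ \mathrm{GeV}^2 & 0.591\ \mathrm{GeV}^2
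\end{array}\tag{24}
$$

We adopt $w=1$, which is less sensitive to $m_b$. Its uncertainties are:

| Source | Effect |
|---|---|
| $m_b$ | 3% |
| $f_B$; $s_0\pm0.4\,\mathrm{GeV}^2$; $\lambda_{E,H}^2$ replaced by the values of Ref. [10] | at most 1% each |
| Higher dimensions, estimated by the last term kept | 3% |
| Higher orders, estimated by half the one-loop term | 4% |
| Sum of the above in quadrature | 6% |
| Choice of weight, the larger difference in Eq. (24) | 9% |
| $\bar f_S$ | 11% |

Varying $\mu$ between 1.5 and 3 GeV changes the result by less than 2%, which lies within the higher-order estimate. The form-factors are collected in Table 2.

| | $q^2$ (GeV²) | $f_+=A_1$ | $f_0=A_0$ | $f_T=T_5$ |
|---|---|---|---|---|
| $B\to a_0$, this work | 10.4 | $0.72\pm0.11$ | $0.40\pm0.06$ | $0.91\pm0.14$ |
| $B\to a_0$, fit of Ref. [1] | 10.4 | 0.88 | 0.52 | 1.15 |
| $B\to K_0^*$, this work | 10.5 | $0.75\pm0.11$ | $0.40\pm0.06$ | $0.95\pm0.15$ |
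| $B\to K_0^*$, fit of Ref. [1] | 10.5 | 0.85 | 0.48 | 1.13 |

*Table 2: The form-factors at $p_+=3\,\mathrm{GeV}$.*

For a comparison at the same recoil, consider the leading-twist light-cone sum rule

$$
f_+\propto\int_0^{s_0/p_+}d\omega\,e^{-\omega p_+/M^2}\phi_+(\omega),
$$

with $M^2=1.5\,\mathrm{GeV}^2$ and the exponential model of Ref. [1]. The range $\lambda_B=(0.46\pm0.11)\,\mathrm{GeV}$ alone changes it by ${}^{+29}_{-20}\%$, before any variation of the shape. The corresponding error here is 6%, including the truncation. The largest remaining error is that of $\bar f_S$.

With $|V_{ub}|=3.7\times10^{-3}$ and $\tau_{B^0}=1.517\,\mathrm{ps}$, we find for $l=e,\mu$

$$
\frac{d\,\mathrm{Br}(\bar B^0\to a_0^+(1450)\,l\bar\nu)}{dq^2}\bigg|_{q^2=10.4\,\mathrm{GeV}^2}=(4.5\pm1.4)\times10^{-6}\ \mathrm{GeV}^{-2}.\tag{25}
$$

These errors do not fully cover the single-pole assumption. As in Refs. [1,5], any contribution of $a_0(980)$, $K_0^*(700)$ or other states in the duality interval is attributed to the resonance. The sum rules (3) hold without that assumption. They can be combined with a line shape such as that of Ref. [3].

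At $q^2=0$, that is $p_+=m_B$, the source's thresholds are too low for a local expansion. The $w_4$ sum rule remains valid there, but it includes the heavier scalar states. It gives two constraints.

First, $R=1.67$ at this point, and the Cauchy–Schwarz inequality gives in the isovector channel

$$
\sum_X\Big(1-\frac{m_X^2}{m_B^2}\Big)^4|f_+^X(0)|^2\ge0.052,\qquad \frac{d\,\mathrm{Br}}{dp_+}\bigg|_{p_+=m_B}\ge2.9\times10^{-5}\ \mathrm{GeV}^{-1}.\tag{26}
$$

These numbers use the central inputs and carry the truncation errors of $\mathcal S_+$ and $R$. If the $a_0(1450)$ dominates this sum, then $f_+(0)\ge0.27$.

Second, suppose that the other states contribute to Eq. (3) with the sign of the perturbative spectral density, which is positive. A similar assumption is used with light-cone sum rules in Ref. [16]. Dropping those states gives

$$
f_+^{Ba_0}(0)\le0.48,\qquad f_+^{BK_0^*}(0)\le0.49,\tag{27}
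$$

with an uncertainty of about 15%, mostly from $\bar f_S$. This disfavors the upper ends, $0.70$ and $0.67$, of the ranges in Ref. [1].

Carrying Table 2 to $q^2=0$ with the fitted shapes of Ref. [1] gives $f_+(0)\simeq0.37$ in both channels. This extrapolation is model dependent, but it is compatible with both constraints.

## 4 Conclusion

We have derived finite energy sum rules for the $B\to K_0^*(1430),a_0(1450)$ form-factors at fixed light-front momentum. They are complete at one loop through dimension four and at tree level through dimension five. The one-loop coefficients retain the full dependence on the recoil and on $m_b$, which changes $f_+$ by 15% relative to the leading-power coefficient.

The parameter $\lambda_B$ and the shape of the distribution amplitude no longer appear. Within the usual single-pole approximation, the three form-factors are determined to about 15% near $q^2=10\,\mathrm{GeV}^2$, where earlier results rely on a model amplitude or an extrapolation. The rate into all scalar states obeys the bound (23), which needs no pole approximation. A determination of the resonance form-factors at $q^2=0$ still requires the distribution amplitude or an assumed $q^2$-dependence.
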